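\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CP}{\mathbb CP}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Pf}{Pf}

\title{Kinematic formulas in complex space forms from one Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global and local kinematic formulas of Bernig, Fu and Solanes for the complex space forms, and of their isomorphism between the curved and the flat algebras of invariant valuations. Intersecting with euclidean balls turns the volume coefficient of an intrinsic volume times an invariant curvature measure into a Gaussian integral, whose value is given by the total Chern form. After a change of generator the result is an affine function of the curvature. This yields the global formulas, and also a square-zero element that determines the local ones. All values of the curvature are treated at once.
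\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kinematic formulas}
The kinematic formulas of Blaschke, Chern and Federer \cite{federer} evaluate integrals of the form
\begin{equation}\label{eq:K}
K(\Phi)(A,U;C,V)=\int_G\Phi(A\cap gC,U\cap gV)\,dg .
\end{equation}
Here $G$ is the group of euclidean motions, $\Phi$ is an invariant curvature measure, $A,C$ are sufficiently regular compact sets, and $U,V$ are Borel sets. The answer is bilinear in the invariant curvature measures of $A$ and $C$. Fu \cite{fu90} showed that such formulas exist whenever a group of isometries is transitive on the sphere bundle. Thus there is a {\it local kinematic operator} $K$ on invariant curvature measures. Passing to total masses gives a {\it global kinematic operator} on invariant valuations. The problem is to compute them.

\subsection{Complex space forms}
Let $\CP^n_\lambda$ be the complex space form of holomorphic sectional curvature $4\lambda$. Write $\V^n_\lambda$ for its algebra of invariant valuations and $k_\lambda$ for its global kinematic operator. For $\lambda=0$ these were determined by Alesker \cite{ale03}, Fu \cite{fu06} and Bernig--Fu \cite{befu11}. After partial results for $\lambda\ne0$ in \cite{ags,park}, the problem was solved by Bernig, Fu and Solanes \cite{bfs}. In the notation recalled below, their solution consists of three statements.
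\begin{enumerate}
\item[(A)] There is an algebra isomorphism $\V^n_0\to\V^n_\lambda$ with $s\mapsto s$ and $t_0\mapsto t_\lambda\sqrt{1-\lambda s}$ (\cite{bfs}, Theorem 3.17).
\item[(B)] In the basis $\mu^\lambda_{kq}$, the coefficients of $k_\lambda(\chi)$ do not depend on $\lambda$ (\cite{bfs}, Theorem 3.19).
\item[(C)] The operator $K$ is determined by $K(\Delta_{00})$ and $K(N_{10})$, which are given by explicit formulas (\cite{bfs}, Theorem 6.5).
\end{enumerate}

Their proof first expands the powers of $t_\lambda$ in the basis $\mu_{kq}^\lambda$ by solving a recursion for Pfaffians. It then identifies the actions of $s$ and $t_0$ on curvature measures through two uniqueness theorems. These rest on an angularity theorem, a geometric characterization of the measures $B_{kq}$, the formulas of \cite{ags,befu11}, and a separate calculation in dimension three. Negative curvature is reached by analytic continuation. The later paper \cite{dual} encodes the outcome in a presentation of the algebra dual to $K$, and deduces that presentation from \cite{bfs}. The Weyl theorem for K\"ahler manifolds \cite{bfsw} gives a structural reason why $\V^n_\lambda\simeq\V^n_0$, through a calculus of double forms, the Rumin differential and an embedding theorem.

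\subsection{Results of the present paper}
We prove (A), (B) and (C), for all $n$ and all real $\lambda$, as Theorems \ref{thm:iso}, \ref{thm:global} and \ref{thm:local}. None of the steps listed above is needed. We never have to expand a product $s^jt_\lambda^m\Phi$ in a basis. We compute only one of its coefficients, that of the volume.

\subsubsection{Outline}
Section \ref{sect:basics} states the general facts that we quote and sets up the algebra dual to $K$. Section \ref{sect:gauss} contains the one geometric calculation, whose result is Proposition \ref{prop:table}. Statements (A) and (B) are read off from it in Section \ref{sect:global}. In Section \ref{sect:local} the same proposition produces an element $w$ with $w^2=0$, and (C) follows by linear algebra.

\subsubsection{Sources}
The Gaussian weight is Hadwiger's representation of the Wills functional \cite{hadwiger}. Averaging a second fundamental form to obtain curvature goes back to Weyl \cite{weyl}, and its Gaussian form is familiar from \cite{adler-taylor,mathai-quillen}. Proposition \ref{prop:transfer} is a case of Howard's transfer principle \cite{howard}, and Proposition \ref{prop:embed} is a version of the fundamental theorem in \cite{bfs}, Section 2; we prove both. The functional $\ell$ of Section \ref{sect:global} comes from \cite{fu06}. Its positivity as a moment functional is used in \cite{bblm}, and testing relations against its curved analogue is the template method of \cite{bfs}, Section 7. The element $4w$ and Lemma \ref{lem:w} appear in \cite{dual} as consequences of \cite{bfs}, whereas here they come first. The map $\rho$, and the idea of finishing with a square-zero relation, are taken from \cite{bfs}, Section 6.

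\section{Basics}\label{sect:basics}

\subsection{Notation}
Let $\omega_j$ be the volume of the unit ball of $\R^j$, so that
\begin{equation}\label{eq:omega}
(j+2)\,\omega_{j+2}=2\pi\omega_j,\qquad \int_0^\infty r^j\cdot2\pi re^{-\pi r^2}dr=\frac1{\omega_j}.
\end{equation}
We put $(x)_j=x(x+1)\cdots(x+j-1)$, and $1/j!=0$ for $j<0$.

Throughout, $M=\CP^n_\lambda$, with complex structure $J$ and K\"ahler form $\kappa=\langle J\cdot,\cdot\rangle$. Its group of holomorphic isometries is $G$. The Haar measure is chosen so that $g\mapsto gx$ carries $dg$ to the volume. A {\it hyperplane} of $M$ is a complete totally geodesic complex hypersurface.

\subsection{Valuations and curvature measures}
A {\it polyhedron} $A$ in an oriented Riemannian manifold is a compact submanifold with corners. Its outward normal vectors, zero included, form the normal cone $\vec N(A)$, which is oriented by the exponential map. The unit vectors among them form the normal cycle $N(A)$. A smooth curvature measure is a functional
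\[
\Phi(A,U)=\int_{A\cap U}\varphi+\int_{N(A)|_U}\eta ,
\]
where $\varphi$ and $\eta$ are smooth forms on the manifold and on its sphere bundle. Integrating a smooth function $f$ against $\Phi(A,\cdot)$ gives a smooth valuation $\Phi_f$. The globalization of $\Phi$ is $[\Phi]=\Phi_1$.

We quote four general results. None of them concerns the unitary group.

\begin{enumerate}
\item[(F1)] {\it The Alesker product} \cite{ale06,ale10,alefu}. Smooth valuations form a commutative algebra with unit $\chi$, and restriction to a submanifold is a homomorphism. There is a finite filtration $W_0\supset W_1\supset\cdots$ of this algebra such that $\phi\in W_k$ is determined modulo $W_{k+1}$ by its leading terms $\lim_{\epsilon\to0}\epsilon^{-k}\phi(\exp_x\epsilon\,\cdot)$. These are translation-invariant valuations of degree $k$ on the tangent spaces.

\item[(F2)] {\it Products are intersections} (\cite{fu16}, Theorem 1.2). Suppose a Lie group $G$ acts properly by orientation-preserving isometries and is transitive on the sphere bundle. If $C$ is a polyhedron and $\varrho\in C^\infty(G)$, then $\phi=\int_G\chi(\cdot\cap gC)\varrho(g)\,dg$ is a smooth valuation, and $\phi\cdot\psi=\int_G\psi(\cdot\cap gC)\varrho(g)\,dg$ for every smooth valuation $\psi$. (This case first appeared in the appendix of \cite{bfs}. The proof in \cite{fu16} is independent and applies to arbitrary manifolds.)

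\item[(F3)] {\it Existence of kinematic formulas} \cite{fu90}. For such a group, \eqref{eq:K} defines a linear map $K$ from the space of invariant curvature measures to its tensor square.

\item[(F4)] {\it Intrinsic volumes} \cite{federer,weyl}. Federer's curvature measures of $\R^d$ restrict on a submanifold to curvature measures $\Lambda_m$ that depend only on the induced metric. Put $\mu_m=[\Lambda_m]$, so that $\mu_0=\chi$. By (F2) and the Crofton formula, $t=\frac2\pi\mu_1$ satisfies $t^m=m!\,\omega_m\pi^{-m}\mu_m$.
\end{enumerate}

On $M$ we write $t_\lambda$ for $t$ and $[\Phi]_\lambda$ for $[\Phi]$. The second distinguished valuation on $M$ is
\[
s=\int\chi(\cdot\cap H)\,dH .
\]
Here $dH$ is the invariant measure on hyperplanes for which $s=\area/\pi$ on complex lines. We have
\begin{equation}\label{eq:s product}
s\cdot\psi=\int\psi(\cdot\cap H)\,dH .
\end{equation}
Indeed, on the hyperplanes meeting a given compact set, $dH$ is the image of some compactly supported $\varrho\,dg$ under $g\mapsto gH_0$. So (F2) applies locally, with $C$ a large compact piece of $H_0$.

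\subsection{Invariant curvature measures and valuations}
Split a vector $X\in T_\xi TM$ into its horizontal and vertical parts $X',X''$. Define forms $\beta,\gamma,\theta_0,\theta_1,\theta_2$ on $TM$ by
\begin{gather*}
\beta(X)=\kappa(\xi,X'),\qquad\gamma(X)=\kappa(\xi,X''),\\
(\theta_2+r\theta_1+r^2\theta_0)(X,Y)=\kappa(X'+rX'',Y'+rY''),
\end{gather*}
and put
\[
\Theta^n_{kq}=\frac{\theta_0^{n-k+q}\wedge\theta_1^{k-2q}\wedge\theta_2^q}{(n-k+q)!\,(k-2q)!\,q!}.
\]
This is zero unless all three exponents are nonnegative, which leaves $\binom{n+2}2$ {\it admissible} pairs $(k,q)$. If $R$ is the radial vector field of $TM$, then $i_R\Theta^n_{kq}=\gamma\wedge\Theta^{n-1}_{kq}+\beta\wedge\Theta^{n-1}_{k-1,q}$.

\begin{definition}
For $k<2n$, let $\Delta_{kq}$ and (if $k>2q$) $B_{kq}$ be the curvature measures obtained by integrating over $N(A)$ the respective forms
\[
\frac{i_R\Theta^n_{kq}}{(2n-k)\,\omega_{2n-k}},\qquad\frac{\beta\wedge\Theta^{n-1}_{k-1,q}}{(k-2q)\,\omega_{2n-k}}.
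\]
Put $\Delta_{2n,n}=\vol$ and $N_{kq}=\Delta_{kq}-B_{kq}$. All of these are zero for inadmissible pairs. Finally, put
\begin{equation}\label{eq:def mu}
\mu^\lambda_{kq}=[B_{kq}]_\lambda\quad(k>2q),\qquad
\mu^\lambda_{2q,q}=\sum_{j\ge0}\Big(\frac\lambda\pi\Big)^j\frac{(q+j)!}{q!}\,[\Delta_{2q+2j,q+j}]_\lambda .
\end{equation}
\end{definition}

These are the objects so denoted in \cite{bfs}. Note that $N_{kq}=0$ if $n-k+q=0$. From hermitian integral geometry we use only the following classification.

\begin{enumerate}
\item[(F5)] (\cite{ale03,befu11,park}) Modulo the contact form and its differential, the invariant forms on the sphere bundle are generated by $\beta,\gamma,\theta_0,\theta_1,\theta_2$. The valuations $\mu_{kq}=[\Delta_{kq}]_0$, with $(k,q)$ admissible, form a basis of $\V^n_0$. Moreover $\mu_{00}=\chi$ and $[B_{kq}]_0=\mu_{kq}$.
\end{enumerate}

Since $[\Delta_{kq}]_\lambda$ lies in $W_k$ and has leading term $\mu_{kq}$, it follows from (F1) that these valuations form a basis of $\V^n_\lambda$. In particular
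\begin{equation}\label{eq:dim}
\dim\V^n_\lambda=\binom{n+2}2 .
\end{equation}

An invariant curvature measure $\Phi$ has a constant density $\vol^*(\Phi)$ in the interior of a smooth domain. On the boundary it has a density $P_\Phi(e,S)$, where $e$ is the outer unit normal and $S=\nabla e$ is the shape operator. These densities determine $\Phi$, because graphs are dense among Legendrian planes. Averaging $\eta$ over the stabilizer of a unit vector does not change $P_\Phi$ there, so $\Phi$ can be given by invariant forms. By (F5), the $\Delta_{kq}$ and $B_{kq}$ therefore span the invariant curvature measures. Their densities do not involve $\lambda$, so we identify these spaces for all $\lambda$ and call the result $\Curv$.

\begin{lemma}\label{lem:restrict}
Let $\Phi=\Delta_{kq}$ or $B_{kq}$.
\begin{enumerate}
\item[(i)] The restriction of $\Phi$ to a hyperplane $H\simeq\CP^{n-1}_\lambda$ is the curvature measure of $H$ with the same name.
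\item[(ii)] Let $k<2n$, let an open set $O\subset M$ be isometrically embedded in $\R^d$, and let $f\in C^\infty_c(O)$. Then $\Phi_f|_O$ is the restriction of a smooth valuation on $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the normal cone of a polyhedron in the larger manifold fibers over its normal cone in the submanifold. The fibers are the normal spaces of the submanifold.

(i) Integrating along rays and using \eqref{eq:omega}, we see that $\Delta_{kq}$ and $(k-2q)B_{kq}$ are the integrals over $\vec N(A)|_U$ of
\[
e^{-\pi|\xi|^2}\Theta^n_{kq}\qquad\text{and}\qquad-d\big(e^{-\pi|\xi|^2}\big)\wedge\beta\wedge\Theta^{n-1}_{k-1,q}.
\]
The splitting $TM|_H=TH\oplus TH^\perp$ is parallel. Hence $\beta,\theta_1,\theta_2$ are pulled back from $TH$, while $\theta_0$ acquires the area form of the fiber as an extra summand. The Gaussian has mass one on each fiber, so fiber integration replaces $\theta_0^j/j!$ by $\theta_0^{j-1}/(j-1)!$. The vertical part of $d(e^{-\pi|\xi|^2})$ gives terms of odd vertical degree, which contribute nothing. The effect is to replace $n$ by $n-1$.

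(ii) Using a bump function of $|\xi|$, write $\Phi_f(A)$ as the integral over $\vec N(A)$ of a compactly supported form on $TO$. Multiply it by a Thom form of the normal bundle of $O$, and extend the product to a compactly supported form on $T\R^d$. Its integral over normal cones is the required valuation.
\end{proof}

\subsection{Kinematic formulas}

\begin{proposition}\label{prop:transfer}
The operator $K:\Curv\to\Curv\otimes\Curv$ is independent of $\lambda$.
\end{proposition}

\begin{proof}
Let $A,C$ be smooth domains. For almost every $g$ the boundaries of $A$ and $gC$ are transverse. By the normalization of $dg$, the interior and the two smooth faces of $A\cap gC$ contribute
\[
\Phi\otimes\vol+\vol\otimes\,\Phi-\vol^*(\Phi)\vol\otimes\vol
\]
to \eqref{eq:K}. Along the corner the normal vectors are the combinations $re+r'e'$, with $r,r'\ge0$, of the two outer normals, and their covariant derivatives are $rS+r'S'$. So $\Phi$ has there a density $D(e,S,e',S')$ that does not involve $\lambda$. By the coarea formula, the corner contributes
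\[
\int_{\partial A\cap U}\int_{\partial C\cap V}\int_{U(n)}D(e,S,he',hS'h^{-1})\sin\angle(e,he')\,dh ,
\]
where $dh$ has mass one. The integral converges because $D=O(\sin^{2-2n}\angle)$. The inner integral is independent of $\lambda$. As every pair $(e,S)$ occurs on some domain, all densities of $K(\Phi)$ are independent of $\lambda$.
\end{proof}

Let $\A=\Curv^*$, with product and action on $\Curv$ given by
\[
(xy)(\Phi)=(x\otimes y)K(\Phi),\qquad x\Phi=(\mathrm{id}\otimes x)K(\Phi).
\]
The product is commutative because $G$ is unimodular, and associative by Fubini's theorem. Taking $V$ in the interior of $C$ in \eqref{eq:K} shows that $\vol^*$ is the unit. Thus $\Curv$ is an $\A$-module, with
\begin{equation}\label{eq:module}
\vol^*(x\Phi)=x(\Phi),\qquad K(x\Phi)=(x\otimes1)\cdot K(\Phi).
\end{equation}

\begin{proposition}\label{prop:embed}
For each $\phi\in\V^n_\lambda$ there is a unique $\bar\phi\in\A$ such that $\phi\cdot\Phi_f=(\bar\phi\,\Phi)_f$ for all $\Phi\in\Curv$ and all $f$. The map $\phi\mapsto\bar\phi$ is an isomorphism of unital algebras from $\V^n_\lambda$ onto the annihilator of $\ker[\,\cdot\,]_\lambda$.
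\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:module}. Hence the $\phi$ for which $\bar\phi$ exists form a unital subalgebra $\mathcal S$, on which $\phi\mapsto\bar\phi$ is a homomorphism. By (F2), $\mathcal S$ contains $\int_G\chi(\cdot\cap gC)\,dg$ for every polyhedron $C$, and the image of this valuation is the functional $\Phi\mapsto[\Phi]_\lambda(C)$. These functionals span the annihilator of $\ker[\,\cdot\,]_\lambda$. The annihilator has dimension $\dim\V^n_\lambda$, since globalization is onto. Counting dimensions gives all the assertions.
\end{proof}

From now on we drop the bar and regard every $\V^n_\lambda$ as a subalgebra of $\A$. Its action on $\Curv$ is the module structure used in \cite{bfs}. By the proposition, $\vol^*=\bar\chi$ descends to $\V^n_\lambda$, and the pairing $\vol^*(\phi\psi)$ on $\V^n_\lambda$ is nondegenerate. Globalizing the definition of the product gives $(\psi\otimes\psi')k_\lambda(\phi)=\vol^*(\psi\psi'\phi)$. In other words,
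\begin{equation}\label{eq:k}
k_\lambda(\phi)=\sum_\alpha\phi\psi_\alpha\otimes\psi'_\alpha
\end{equation}
whenever $\psi_\alpha$ and $\psi'_\alpha$ are dual bases for this pairing.

\section{The volume coefficient of $s^jt_\lambda^m\Phi$}\label{sect:gauss}

Put $L=L_n=\omega_{2n}\vol^*$. Each of the symbols $\Phi=\Delta_{kq},B_{kq},\Lambda_0$ makes sense in every dimension. So for a polynomial $p$ in $s$ and $t_\lambda$ we may form the series
\[
\LL(p,\Phi)=\sum_{n\ge0}L_n(p\,\Phi)\,z^n .
\]
In dimension zero $M$ is a point and $s=t_\lambda=0$.

\subsection{Multiplication by $s$}

\begin{lemma}\label{lem:s}
$\LL(sp,\Phi)=z\,\LL(p,\Phi)$.
\end{lemma}

\begin{proof}
Consider pairs $(x,H)$ with $x\in H$. By invariance, $d\vol_H(x)\,dH=c\,d\vol(x)\,d\nu$ for a constant $c$, where the unit normal $\nu\in\C^n$ of $H$ is uniformly distributed. For a domain $A$ in a complex line the coarea formula gives $s(A)=c\area(A)\,\E|\nu_1|^2=c\area(A)/n$. Thus $c=n/\pi=\omega_{2n-2}/\omega_{2n}$.

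Each of $s,t_\lambda,\Phi$ restricts on a hyperplane to the object with the same name. For $s$ this follows from invariance and the normalization, and for the others from (F4) and Lemma \ref{lem:restrict}(i). Evaluate \eqref{eq:s product}, with $\psi=p\cdot\Phi_f$, on a domain containing the support of $f$ in its interior. By (F1) we obtain
\[
\frac{L_n(sp\,\Phi)}{\omega_{2n}}\int_Mf=\frac{L_{n-1}(p\,\Phi)}{\omega_{2n-2}}\int\!\!\int_Hf\;dH=\frac{L_{n-1}(p\,\Phi)}{\omega_{2n}}\int_Mf.\qedhere
\]
\end{proof}

By \eqref{eq:module} it follows that $s\in\A$ is independent of $\lambda$ and that $s^{n+1}=0$. We may therefore use power series in $s$.

\subsection{A Gaussian integral}
For a symmetric endomorphism $S$ of $\R^{2n}=\C^n$, let $\sigma^n_{kq}(S)\,d\vol$ be the pullback of $\Theta^n_{kq}$ under $X\mapsto(X',X'')=(X,SX)$. Fix an orthonormal basis $e_1,e_{\bar1}=Je_1,\dots,e_n,e_{\bar n}=Je_n$, with dual basis $\epsilon_b$. Let $\Omega_{bc}=\Omega(e_b,e_c)$ be the curvature forms of $\CP^n_\lambda$, with the sign for which $\Omega_{bc}(e_b,e_c)$ is the sectional curvature. Put
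\[
b_{ikq}=\frac{2^{k-2q}}{q!\,(k-2q)!\,(i-k+q)!}.
\]

\begin{lemma}\label{lem:gauss}
Let $Z$ be a centered Gaussian symmetric endomorphism such that the $1$-forms $\zeta_b=\langle Z\cdot,e_b\rangle$ satisfy $\E\,\zeta_b\wedge\zeta_c=\Omega_{bc}/2\pi$. Then, for $a\in\R$,
\begin{equation}\label{eq:E}
E^n_{kq}(a):=\E\,\sigma^n_{kq}(a+Z)=n!\sum_{i=0}^n\binom{n+1}{n-i}\Big(\frac\lambda\pi\Big)^{n-i}b_{ikq}\,a^{2i-k}.
\end{equation}
\end{lemma}

\begin{proof}
The pullback of $\theta_0+r_1\theta_1+r_2\theta_2$ is $(a^2+2ar_1+r_2)\kappa+(a+r_1)\eta+\vartheta$, where
\[
\eta=\sum_j(\zeta_j\wedge\epsilon_{\bar j}-\zeta_{\bar j}\wedge\epsilon_j),\qquad\vartheta=\sum_j\zeta_j\wedge\zeta_{\bar j}.
\]
Since $\Omega$ is $J$-invariant, the first Bianchi identity gives
\[
2\pi\,\E\,\zeta_b\wedge\eta=\sum_c\Omega(Je_b,e_c)\wedge\epsilon_c=0,
\]
and hence also $\E\,\eta\wedge\eta=0$. By Wick's formula, the expectation of a product of centered, jointly Gaussian forms is the signed sum, over all pairings, of the products of the expectations of the pairs. Every term containing $\eta$ therefore has expectation zero, and
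\[
\E\,e^{(a+r_1)\eta+\vartheta}=\sum_{I\subset\{1,\dots,n\}}\E\bigwedge_{j\in I}\zeta_j\wedge\zeta_{\bar j}=\sum_I\Pf\Big(\frac{\Omega_{bc}}{2\pi}\Big)_{b,c\in I\cup\bar I}.
\]
These Pfaffians are the principal minors of $\frac{\sqrt{-1}}{2\pi}\Omega$, viewed as a complex matrix. Their sum is thus the total Chern form of $\CP^n_\lambda$, which is $(1+\lambda\kappa/\pi)^{n+1}$ (\cite{gray}, Corollary 6.25; the sign of $\lambda$ is immaterial, as $\Omega$ is linear in $\lambda$). So the expected pullback of $\exp(\theta_0+r_1\theta_1+r_2\theta_2)$ is
\[
e^{(a^2+2ar_1+r_2)\kappa}\,(1+\lambda\kappa/\pi)^{n+1}.
\]
Now take the coefficient of $r_1^{k-2q}r_2^q$ in top degree, using $\kappa^n=n!\,d\vol$.
\end{proof}

\subsection{Multiplication by $t_\lambda$}

\begin{lemma}\label{lem:wills}
For $k<2n$ we have
\begin{align}
\sum_ma^m\vol^*(\mu_m\Delta_{kq})&=\frac{\omega_{2n}}{(2n-k)\,\omega_k\omega_{2n-k}}\;a\frac d{da}E^n_{kq}(a),\label{eq:wills Delta}\\
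\sum_ma^m\vol^*(\mu_mB_{kq})&=\frac{2n\,\omega_{2n}}{(k-2q)\,\omega_k\omega_{2n-k}}\;aE^{n-1}_{k-1,q}(a).\label{eq:wills B}
\end{align}
Moreover $\sum_ma^m\vol^*(\mu_m)=E^n_{00}(a)$.
\end{lemma}

\begin{proof}
Let $a>0$, and embed an open set $O\subset M$ isometrically in some $\R^d$. Let $\Phi=\Delta_{kq}$ or $B_{kq}$, let $f\in C_c^\infty(O)$, and extend $\Phi_f$ to a valuation $\psi$ on $\R^d$ by Lemma \ref{lem:restrict}(ii). Write $D(y,r)$ for a euclidean ball. Steiner's formula and (F2) give
\[
\sum_m\omega_{d-m}r^{d-m}\,\mu_m\cdot\psi=\int_{\R^d}\psi(\cdot\cap D(y,r))\,dy .
\]
Evaluate this on a domain in $O$ containing the support of $f$ in its interior, and integrate against $a^d\cdot2\pi a^2re^{-\pi a^2r^2}dr$. With $Q_y(x)=\pi a^2|x-y|^2$, regarded as a function on $O$, relation \eqref{eq:omega} and the coarea formula give
\begin{align*}
\sum_ma^m\vol^*(\mu_m\Phi)\int_Of&=a^d\int_{\R^d}\int_0^\infty\Phi_f(\{Q_y\le c\})\,e^{-c}\,dc\,dy\\
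&=\int_Of(x)\;a^d\!\int_{\R^d}e^{-Q_y(x)}\,|\nabla Q_y|\,P_\Phi(e,S)\,dy\,dx .
\end{align*}
Here $e$ and $S$ belong to the level set of $Q_y$ through $x$.

Fix $x$ and substitute $v=a(x-y)$. The inner integral becomes an expectation over a vector $v$ with density $e^{-\pi|v|^2}$. Let $v'$ be its tangential part, and put $Z=\langle v,\II\rangle$, where $\II$ is the second fundamental form of $O$. Then
\[
\nabla Q_y=2\pi a\,v',\qquad\nabla^2Q_y=2\pi a\,(a+Z).
\]
Thus $e=v'/|v'|$ and $S=(a+Z)_{e^\perp}/|v'|$, where the subscript denotes compression to a subspace. The variables $|v'|,e,Z$ are independent, and $e$ is uniform. The Gauss equation says precisely that $Z$ satisfies the hypothesis of Lemma \ref{lem:gauss}.

Now $P_\Phi$ is homogeneous of degree $2n-1-k$ in $S$, and by \eqref{eq:omega}
\[
2\pi\,\E|v'|^{k+2-2n}=2n\,\omega_{2n}/\omega_k .
\]
So all the integrals above converge absolutely, and
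\[
\sum_ma^m\vol^*(\mu_m\Phi)=\frac{2n\,\omega_{2n}}{\omega_k}\;a\,\E\,P_\Phi\big(e,(a+Z)_{e^\perp}\big).
\]

For $\Phi=B_{kq}$, the form $\beta$ is dual to $Je$. The density of $\beta\wedge\Theta^{n-1}_{k-1,q}$ is therefore $\sigma^{n-1}_{k-1,q}((a+Z)_{(\C e)^\perp})$. For fixed $e$, the compression of $Z$ to $(\C e)^\perp$ satisfies the hypothesis of Lemma \ref{lem:gauss} in dimension $n-1$. This gives \eqref{eq:wills B}.

For $\Phi=\Delta_{kq}$, complete $e$ to a positive orthonormal basis $e,X_2,\dots,X_{2n}$. The density of $i_R\Theta^n_{kq}$ is the value of $\Theta^n_{kq}$ on $(0,e)$ and the vectors $(X_j,(a+Z)X_j)$. We may omit the compression here, since it changes these vectors only by multiples of $(0,e)$. This value is the derivative of $\sigma^n_{kq}$ at $a+Z$ in the direction $e\otimes e$. As $\E\,e\otimes e=\frac1{2n}\mathrm{id}$, its expectation is $\frac1{2n}\frac d{da}E^n_{kq}(a)$. This gives \eqref{eq:wills Delta}.

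Finally, Weyl's tube formula reads
\[
\sum_m\omega_{d-m}r^{d-m}\vol^*(\Lambda_m)=\int_{y\perp T_xO,\ |y|\le r}\det(1-\langle y,\II\rangle)\,dy ,
\]
an identity of polynomials in $r$. The same integration in $r$ turns it into $\sum a^m\vol^*(\mu_m)=\E\det(a+Z)$, and $\det=\sigma^n_{00}$.
\end{proof}

\subsection{The generating functions}
Put $\tau_\lambda=t_\lambda\sqrt{1-\lambda s}$. Define $c_{mkq}=0$ if $m+k$ is odd, and
\[
c_{mkq}=\frac{\pi^k\,m!}{\omega_k\,i!}\,b_{ikq}\qquad\text{if }m+k=2i .
\]
In particular $c_{2i,0,0}=\binom{2i}i$.

\begin{proposition}\label{prop:table}
For all $\lambda\in\R$ and $m\ge0$,
\begin{align}
(1-\lambda z)\,\LL(\tau_\lambda^m,B_{kq})&=c_{mkq}\,z^{(m+k)/2},\label{eq:table B}\\
(1-\lambda z)\,\LL(\tau_\lambda^m,\Delta_{kq})&=c_{mkq}\,z^{(m+k)/2}\Big(1-\frac{k+2}{m+k+2}\,\lambda z\Big),\label{eq:table Delta}\\
(1-\lambda z)^2\,\LL(\tau_\lambda^m,\Lambda_0)&=c_{m00}\,z^{m/2}.\label{eq:table chi}
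\end{align}
\end{proposition}

\begin{proof}
For $m=0$ the first two relations say that $L_n(\Delta_{2n,n})=\omega_{2n}$ and that $L_n$ vanishes on the other $\Delta_{kq}$ and $B_{kq}$.

Let $m\ge1$. By (F2) and the proof of Proposition \ref{prop:embed}, $\phi\vol=\phi(\mathrm{point})\vol$ for all $\phi\in\V^n_\lambda$. So $t_\lambda^m\vol=0$, and only dimensions with $k<2n$ contribute. Take the coefficient of $a^m$ in Lemma \ref{lem:wills}. By \eqref{eq:E} it vanishes unless $m+k=2i$ and $n=i+j$ with $j\ge0$. In that case $2n-k=m+2j$, and
\[
\omega_{2n-k}=\frac{\pi^j\omega_m}{(\frac m2+1)_j},\qquad\omega_{2n}=\frac{\pi^n}{n!},\qquad b_{i-1,k-1,q}=\frac{k-2q}2\,b_{ikq}.
\]
Together with $t_\lambda^m=m!\,\omega_m\pi^{-m}\mu_m$, these give
\[
L_n(t_\lambda^mB_{kq})=c_{mkq}\frac{(\frac m2+1)_j}{j!}\lambda^j,\qquad
L_n(t_\lambda^m\Delta_{kq})=c_{mkq}\Big(1+\frac j{i+1}\Big)\frac{(\frac m2)_j}{j!}\lambda^j .
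\]
In the same way, for all $m\ge0$, the number $L_n(t_\lambda^m\Lambda_0)=L_n(t_\lambda^m)$ vanishes unless $m=2i$ and $n=i+j$ with $j\ge0$, and then it equals $\binom{2i}i\frac{(i+2)_j}{j!}\lambda^j$. Summing the binomial series, we find
\begin{align*}
\LL(t_\lambda^m,B_{kq})&=c_{mkq}\,z^i(1-\lambda z)^{-\frac m2-1},\\
\LL(t_\lambda^m,\Delta_{kq})&=c_{mkq}\,z^i(1-\lambda z)^{-\frac m2}\Big(1+\frac m{m+k+2}\,\frac{\lambda z}{1-\lambda z}\Big),\\
\LL(t_\lambda^m,\Lambda_0)&=c_{m00}\,z^{m/2}(1-\lambda z)^{-\frac m2-2}.
\end{align*}
By Lemma \ref{lem:s}, replacing $t_\lambda$ by $\tau_\lambda$ multiplies each series by $(1-\lambda z)^{m/2}$.
\end{proof}

\section{Global kinematic formulas}\label{sect:global}

\subsection{The algebra $\V^n_\lambda$}
From now on $n\ge1$ is fixed. Let $\RR=\R[s,t]=\bigoplus\RR_j$, graded by $\deg s=2$ and $\deg t=1$, and put $u=4s-t^2$. Let $\ell$ be the linear functional on $\RR$ that vanishes in degrees other than $2n$ and is given on $\RR_{2n}$ by
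\[
\ell(p)=\frac1\pi\int_0^\pi p(1,2\cos\varphi)\,d\varphi .
\]
Under this substitution $u$ becomes $4\sin^2\varphi$. The beta integral gives
\begin{equation}\label{eq:beta}
\ell(s^jt^{2i}u^b)=\frac{(2i)!\,(2b)!}{i!\,b!\,(i+b)!},\qquad i+j+b=n .
\end{equation}

\begin{lemma}\label{lem:rank}
Let $b\in\{0,1,2\}$. The bilinear form $\ell(u^bph)$ on $\RR$ has rank $\binom{n-b+2}2$, and its radical contains no nonzero element of degree at most $n-b$.
\end{lemma}

\begin{proof}
Put $n'=n-b$. The form pairs $\RR_j$ only with $\RR_{2n'-j}$. If $0\ne h\in\RR_j$ and $j\le n'$, then $\ell(u^bs^{n'-j}h^2)>0$. This proves the second assertion, and shows that the rank is $\sum_{j=0}^{2n'}\dim\RR_{\min(j,2n'-j)}$. Since $\dim\RR_j=\lfloor j/2\rfloor+1$, the sum is $\binom{n'+2}2$.
\end{proof}

\begin{theorem}\label{thm:iso}
The algebra $\V^n_\lambda$ is generated by $s$ and $t_\lambda$. There is an algebra isomorphism $I_\lambda:\V^n_0\to\V^n_\lambda$ with $I_\lambda(s)=s$ and $I_\lambda(t_0)=t_\lambda\sqrt{1-\lambda s}$.
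\end{theorem}

\begin{proof}
By \eqref{eq:table chi}, \eqref{eq:beta} and Lemma \ref{lem:s},
\begin{equation}\label{eq:ell}
L\big((1-\lambda s)^2\,p(s,\tau_\lambda)\big)=\ell(p),\qquad p\in\RR .
\end{equation}
The kernel of the homomorphism $\RR\to\V^n_\lambda$, $p\mapsto p(s,\tau_\lambda)$, therefore lies in the radical of the form $\ell(ph)$. By Lemma \ref{lem:rank} and \eqref{eq:dim}, this radical has codimension $\dim\V^n_\lambda$. So the homomorphism is onto and its kernel equals the radical, which does not depend on $\lambda$.
\end{proof}

\subsection{The principal kinematic formula}
Let $F_\lambda:\V^n_0\to\V^n_\lambda$ be the linear map with $F_\lambda(\mu_{kq})=\mu^\lambda_{kq}$.

\begin{theorem}\label{thm:global}
We have $F_\lambda=(1-\lambda s)I_\lambda$ and
\[
k_\lambda(\chi)=(F_\lambda\otimes F_\lambda)\,k_0(\chi).
\]
More generally, $k_\lambda(I_\lambda\phi)=(F_\lambda\otimes F_\lambda)\,k_0(\phi)$ for all $\phi\in\V^n_0$.
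\end{theorem}

\begin{proof}
From \eqref{eq:omega} and $(q+1)\,b_{i+1,k+2,q+1}=b_{ikq}$ we get
\[
\frac{k+2}{m+k+2}\,c_{mkq}=\frac{q+1}\pi\,c_{m,k+2,q+1}.
\]
Hence, when \eqref{eq:table Delta} is inserted in the sum \eqref{eq:def mu} defining $\mu^\lambda_{2q,q}$, the sum telescopes to $c_{m,2q,q}\,z^{m/2+q}$. Together with \eqref{eq:table B}, this shows that $L((1-\lambda s)s^j\tau_\lambda^m\mu^\lambda_{kq})$ is independent of $\lambda$ for all $j,m,k,q$. Using \eqref{eq:ell} as well, we obtain for $\phi,\psi\in\V^n_0$
\[
L\big((1-\lambda s)\,I_\lambda\phi\cdot F_\lambda\psi\big)=L(\phi\psi)=L\big((1-\lambda s)^2\,I_\lambda\phi\cdot I_\lambda\psi\big).
\]
The pairing on $\V^n_\lambda$ is nondegenerate and $1-\lambda s$ is invertible, so $F_\lambda=(1-\lambda s)I_\lambda$. The same display now says that $F_\lambda$ preserves the pairing. It thus carries dual bases to dual bases, and \eqref{eq:k} finishes the proof.
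\end{proof}

\section{Local kinematic formulas and module structure}\label{sect:local}

In this section $t=t_0$, and a polynomial $p\in\RR$ also stands for its image in $\V^n_0\subset\A$. Put $\Null=\ker[\,\cdot\,]_0$. By Proposition \ref{prop:embed}, the annihilator of $\Null$ is $\V^n_0$.

\subsection{An element of square zero}

\begin{lemma}\label{lem:w}
There is $w\in\A$ such that $w^2=0$ and, for all $\lambda$,
\[
\tau_\lambda=t+\frac\lambda{1-\lambda s}\,w .
\]
\end{lemma}

\begin{proof}
The right hand sides of \eqref{eq:table B} and \eqref{eq:table Delta} are affine in $\lambda$. By \eqref{eq:module} and Lemma \ref{lem:s}, so is the element $(1-\lambda s)\tau_\lambda^m$ of $\A$. For $m=1$ we may therefore write it as $(1-\lambda s)t+\lambda w$. For $m=2$ it then equals
\[
(1-\lambda s)t^2+2\lambda tw+\lambda^2(1-\lambda s)^{-1}w^2 .
\]
The coefficient of $\lambda^2$ must vanish, so $w^2=0$.
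\end{proof}

The derivative of $\tau_\lambda^m$ at $\lambda=0$ is $mt^{m-1}w$. For $m\ge1$, Proposition \ref{prop:table} therefore gives
\begin{equation}\label{eq:w table}
L(s^jt^{m-1}w\,\Delta_{kq})=\frac{c_{mkq}}{m+k+2},\qquad L(s^jt^{m-1}w\,B_{kq})=\frac{c_{mkq}}m
\end{equation}
if $m+k+2j+2=2n$, and zero otherwise. For $\Delta_{00}$ with $m=2i$, and for $N_{10}$ with $m=2i+1$, the resulting values are
\[
\frac{(2i)!}{2\,i!\,(i+1)!}\qquad\text{and}\qquad-\frac{3\pi\,(2i)!}{2\,i!\,(i+2)!}.
\]
Comparing with \eqref{eq:beta}, we find that for all $p\in\RR$
\begin{equation}\label{eq:w}
L(wp\,\Delta_{00})=\frac14\,\ell(tup),\qquad L(wp\,N_{10})=-\frac\pi8\,\ell(u^2p).
\end{equation}

\begin{lemma}\label{lem:generate}
We have $\Null=\RR N_{10}$ and $\Curv=\RR\Delta_{00}+\RR N_{10}$. The functionals in $w\RR$ separate the points of $\Null$, and $\A=\V^n_0+w\RR$.
\end{lemma}

\begin{proof}
By (F5), $\Null$ is spanned by the $N_{kq}$ with $k-2q>0$ and $n-k+q>0$. There are $\binom n2$ of these. On the other hand $\RR N_{10}\subset\Null$, and by \eqref{eq:w} and Lemma \ref{lem:rank} the pairing of $w\RR$ with $\RR N_{10}$ has rank $\binom n2$. Hence $\RR N_{10}=\Null$ and $w\RR$ separates its points. The other assertions follow because $[p\Delta_{00}]_0=p$ and $\V^n_0$ is the annihilator of $\Null$.
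\end{proof}

\subsection{Local kinematic formulas}
By \eqref{eq:module} and Lemma \ref{lem:generate}, the operator $K$ is determined by $K(\Delta_{00})$ and $K(N_{10})$. Using $\RR=\R[t]\oplus u\RR$, define a linear map $\rho:\RR\to\RR$ by
\[
\rho(uh)=-\frac2\pi\,th,\qquad
\rho(t^k)=\frac{2(k+1)!}\pi\sum_{i=0}^{\lfloor(k-1)/2\rfloor}\frac{(-1)^{i+1}\,t^{k-2i-1}u^i}{(2i+3)!\,(k-2i-1)!}.
\]

\begin{lemma}\label{lem:rho}
There is a subspace $\RR'\subset\RR$ such that $\A=\V^n_0+w\RR'$ and such that $w\RR'$ annihilates $h\Delta_{00}-\rho(h)N_{10}$ for every $h\in\RR$.
\end{lemma}

\begin{proof}
By \eqref{eq:w},
\[
L\big(wp\,(h\Delta_{00}-\rho(h)N_{10})\big)=\tfrac14\,\ell\big(up\,(th+\tfrac\pi2u\rho(h))\big).
\]
The polynomial $th+\frac\pi2u\rho(h)$ vanishes for $h\in u\RR$. For $h=t^{j-1}$ it equals, by the binomial theorem,
\[
Y_j=\frac{\operatorname{Im}\,(t+\sqrt{-u})^{j+1}}{(j+1)\sqrt u}\in\RR_j,\qquad\text{where}\quad
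Y_j(1,2\cos\varphi)=\frac{2^j\sin(j+1)\varphi}{(j+1)\sin\varphi}.
\]
So the graded subspace $\RR'=\{p:\ell(upY_j)=0\text{ for all }j\ge1\}$ has the second property.

For the first, we must show that $w\RR'$ separates the points of $\Null$. Suppose it annihilates $hN_{10}$. Since $\RR'$ is graded, we may assume that $h\in\RR_{j-2}$ for some $j\ge2$. The functional $p\mapsto\ell(u^2ph)$ on $\RR_{2n-2-j}$ then vanishes on the kernel of $p\mapsto\ell(upY_j)$. Hence there is $c\in\R$ with
\[
\ell(u^2ph)=c\,\ell(upY_j)\qquad\text{for all }p\in\RR .
\]
We claim that the right hand side is zero. If $j\le n-1$, then Lemma \ref{lem:rank} with $b=1$ gives $uh=cY_j$. As $Y_j\equiv t^j$ modulo $u$, this forces $c=0$. If $j\ge n$ and $p\in\RR_{2n-2-j}$, then $p(1,2\cos\varphi)\sin\varphi$ is a sine polynomial of degree at most $2n-1-j<j+1$. It is orthogonal to $\sin(j+1)\varphi$, so $\ell(upY_j)=0$.

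Thus all of $w\RR$ annihilates $hN_{10}$, and $hN_{10}=0$ by Lemma \ref{lem:generate}.
\end{proof}

\begin{theorem}\label{thm:local}
Let $p_\alpha,p'_\alpha\in\RR$ be any polynomials with $k_0(\chi)=\sum p_\alpha\otimes p'_\alpha$. Write $\mathfrak l(p)=p\Delta_{00}$ and $\mathfrak n(p)=pN_{10}$. Then in every $\CP^n_\lambda$
\begin{align*}
K(\Delta_{00})&=\sum_\alpha\big[\mathfrak l(p_\alpha)\otimes\mathfrak l(p'_\alpha)-\mathfrak n(\rho p_\alpha)\otimes\mathfrak n(\rho p'_\alpha)\big],\\
K(N_{10})&=\sum_\alpha\big[\mathfrak n(p_\alpha)\otimes\mathfrak l(p'_\alpha)+\mathfrak l(p_\alpha)\otimes\mathfrak n(p'_\alpha)\\
&\qquad\qquad-\mathfrak n(p_\alpha)\otimes\mathfrak n(\rho p'_\alpha)-\mathfrak n(\rho p_\alpha)\otimes\mathfrak n(p'_\alpha)\big].
\end{align*}
\end{theorem}

\begin{proof}
We apply $x\otimes y$ to both sides. By Lemma \ref{lem:rho} we may take each of $x,y$ in $\V^n_0$ or in $w\RR'$. The left hand sides give $(xy)(\Delta_{00})$ and $(xy)(N_{10})$.

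Suppose $x\in\V^n_0$. Then $x\circ\mathfrak n=0$, and $\sum x(\mathfrak l(p_\alpha))\,p'_\alpha=x$ in $\V^n_0$ by \eqref{eq:k}. The right hand sides give $y(x\Delta_{00})$ and $y(xN_{10})$, as required. The case $y\in\V^n_0$ is symmetric.

Suppose $x,y\in w\RR'$. Then $xy=0$ by Lemma \ref{lem:w}. The right hand sides also give zero, because $x\circ\mathfrak l=x\circ\mathfrak n\circ\rho$ and likewise for $y$.
\end{proof}

One expansion of $k_0(\chi)$ is the principal kinematic formula of \cite{befu11}, namely $k_0(\chi)=\sum a_{nkr}\,\pi_{kr}\otimes\pi_{2n-k,r}$, summed over $0\le2r\le\min(k,2n-k)$, where
\begin{align*}
\pi_{kr}&=\frac{(-1)^r(2n-4r+1)!!\,\pi^k}{\omega_k}\sum_{i=0}^r\frac{(-1)^i(2r-2i-1)!!\;t^{k-2i}u^i}{(2r-2i)!\,(2i)!\,(2n-2r-2i+1)!!},\\
a_{nkr}&=\frac{\omega_k\omega_{2n-k}}{\pi^n}\,\frac{(n-r)!}{8^r(2n-4r)!}\,\frac{(2n-2r+1)!!}{(2n-4r+1)!!}\binom n{2r}^{-1}
\end{align*}
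and $(-1)!!=1$. Applying $\rho$ to the term $i=0$ of $\pi_{kr}$, and to the terms $i\ge1$, gives the two sums that define the polynomial $\rho_{kr}$ in \cite{bfs}. With this expansion, Theorem \ref{thm:local} is thus exactly Theorem 6.5 of that paper.

\subsection{$\Curv$ as a module over $\V^n_\lambda$}
The action of $t_\lambda$, which is Theorem 6.7 of \cite{bfs}, now takes little extra work.

\begin{corollary}
In $\A$ we have $t_\lambda=(1-\lambda s)^{-1/2}\,t+\lambda(1-\lambda s)^{-3/2}\,w$, and
\[
w\Delta_{00}=\frac{tu}4\,\Delta_{00}+\frac{t^2}{2\pi}\,N_{10},\qquad wN_{10}=-\frac{\pi u^2}8\,\Delta_{00}-\frac{tu}4\,N_{10}.
\]
\end{corollary}

\begin{proof}
The first relation restates Lemma \ref{lem:w}. By Lemma \ref{lem:generate} it suffices to test the others against $p$ and $wp$ for $p\in\RR$. Testing against $p$ gives back \eqref{eq:w}. Testing against $wp$ gives zero on the left because $w^2=0$, and zero on the right by \eqref{eq:w}.
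\end{proof}

\section{Concluding remarks}

\subsection{The flat formula}
The formula of \cite{befu11} was quoted only to match the notation of \cite{bfs}. An explicit expansion of $k_0(\chi)$ also follows from \eqref{eq:ell}. Let $T_j\in\RR_j$ be the Chebyshev polynomial with $T_j(1,2\cos\varphi)=\cos j\varphi$. The cosines are orthogonal, so the $\binom{n+2}2$ elements $s^aT_j$ with $a+j\le n$ form a basis of $\V^n_0$, and \eqref{eq:k} gives
\[
k_0(\chi)=\omega_{2n}\sum_{a+b+j=n}(2-\delta_{j0})\;s^aT_j\otimes s^bT_j .
\]
This expansion may be used in Theorems \ref{thm:global} and \ref{thm:local}.

\subsection{A question}
The reduction to a Gaussian integral in Lemma \ref{lem:wills} works in any isotropic space. In the complex case it suffices because intrinsic volumes and hyperplane sections generate all invariant valuations. How much of the algebra dual to $K$ does it determine for the quaternionic space forms?

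\begin{thebibliography}{99}

\bibitem{ags} J. Abardia, E. Gallego and G. Solanes, The Gauss--Bonnet theorem and Crofton-type formulas in complex space forms. Israel J. Math. 187 (2012), 287--315.

\bibitem{adler-taylor} R. J. Adler and J. E. Taylor, {\it Random fields and geometry}. Springer, New York, 2007.

\bibitem{ale03} S. Alesker, Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations. J. Differential Geom. 63 (2003), 63--95.

\bibitem{ale06} S. Alesker, Theory of valuations on manifolds, II. Adv. Math. 207 (2006), 420--454.

\bibitem{ale10} S. Alesker, Valuations on manifolds and integral geometry. Geom. Funct. Anal. 20 (2010), 1073--1143.

\bibitem{alefu} S. Alesker and J. H. G. Fu, Theory of valuations on manifolds, III. Multiplicative structure in the general case. Trans. Amer. Math. Soc. 360 (2008), 1951--1981.

\bibitem{befu11} A. Bernig and J. H. G. Fu, Hermitian integral geometry. Ann. of Math. 173 (2011), 907--945.

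\bibitem{bfs} A. Bernig, J. H. G. Fu and G. Solanes, Integral geometry of complex space forms. Geom. Funct. Anal. 24 (2014), 403--492. arXiv:1204.0604.

\bibitem{dual} A. Bernig, J. H. G. Fu and G. Solanes, Dual curvature measures in hermitian integral geometry. In {\it Analytic aspects of convexity}, Springer, 2018. arXiv:1702.02176.

\bibitem{bfsw} A. Bernig, J. H. G. Fu, G. Solanes and T. Wannerer, The Weyl tube theorem for K\"ahler manifolds. arXiv:2209.05806.

\bibitem{bblm} P. Breiding, P. B\"urgisser, A. Lerario and L. Mathis, Probabilistic intersection theory in Riemannian homogeneous spaces. arXiv:2502.08256.

\bibitem{federer} H. Federer, Curvature measures. Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem{fu90} J. H. G. Fu, Kinematic formulas in integral geometry. Indiana Univ. Math. J. 39 (1990), 1115--1154.

\bibitem{fu06} J. H. G. Fu, Structure of the unitary valuation algebra. J. Differential Geom. 72 (2006), 509--533.

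\bibitem{fu16} J. H. G. Fu, Intersection theory and the Alesker product. Indiana Univ. Math. J. 65 (2016), 1347--1371. arXiv:1408.4106.

\bibitem{gray} A. Gray, {\it Tubes}. Second edition, Birkh\"auser, Basel, 2004.

\bibitem{hadwiger} H. Hadwiger, Das Wills'sche Funktional. Monatsh. Math. 79 (1975), 213--221.

\bibitem{howard} R. Howard, The kinematic formula in Riemannian homogeneous spaces. Mem. Amer. Math. Soc. 106 (1993), no. 509.

\bibitem{mathai-quillen} V. Mathai and D. Quillen, Superconnections, Thom classes, and equivariant differential forms. Topology 25 (1986), 85--110.

\bibitem{park} H. Park, {\it Kinematic formulas for the real subspaces of complex space forms of dimension 2 and 3}. Ph.D. thesis, University of Georgia, 2002.

\bibitem{weyl} H. Weyl, On the volume of tubes. Amer. J. Math. 61 (1939), 461--472.

\end{thebibliography}

\end{document}
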